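\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{A constant bound for simultaneous embeddings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $n$-vertex planar graphs is a \emph{conflict collection} if no set of $n$ points in the plane carries a crossing-free straight-line drawing of each of its members. Brass et al.\ asked in 2007 whether two graphs can form such a family. Steiner proved that $(3+o(1))\log_2(n)$ graphs suffice for large $n$, by combining a random construction with Alon's bound on the number of order types.

We give a simpler proof, which also yields a stronger statement: for every $n\ge 1832$ there is an explicit conflict collection whose size is bounded by an absolute constant. The proof is a direct count. It uses neither probability nor order types, and assumes only textbook facts about planar triangulations.
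\end{abstract}

\maketitle

\section{Introduction}

A \emph{straight-line embedding} of a planar graph $G$ is a map $\pi$ that places the vertices at distinct points of $\mathbb{R}^2$, so that the segments representing the edges pass through no other vertices and meet only in common ends. If all vertices are placed in a set $P$, we say that $G$ \emph{embeds on $P$}. A family of planar graphs with $n$ vertices each is \emph{simultaneously embeddable} if all its members embed on one and the same set of $n$ points. Otherwise it is a \emph{conflict collection}.

By the F\'ary--Wagner theorem~\cite{fary}, a single planar graph can always be embedded. Much less is understood when several graphs have to share their points; see~\cite{blaesius} for a survey. One line of work asks how many points are needed to accommodate all $n$-vertex planar graphs. Here Scheucher, Schrezenmaier and Steiner~\cite{scheuch} proved the lower bound $(1.293-o(1))n$, and a recent preprint of Gordon~\cite{gordon} gives the upper bound $n^{1+o(1)}$. A second line of work allows only $n$ points and asks how few graphs already cause a conflict. It goes back to the following question of Brass et al.

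\begin{problem}[cf.~\cite{brass}]\label{problem:two}
Can a conflict collection consist of only two graphs?
\end{problem}

Write $\sigma(n)$ for the least size of a conflict collection of $n$-vertex graphs. Cardinal, Hoffmann and Kusters~\cite{cardinal} showed that such collections exist for all $n\ge 15$, and that $\sigma(35)\le 7393$. A computer search in~\cite{scheuch} gave $\sigma(11)\le 49$, and Steiner~\cite{steiner} obtained $\sigma(n)\le 30$ for $107\le n\le 193$. For growing $n$, Goenka, Semnani and Yip~\cite{expo} constructed conflict collections of size $O(n\cdot 4^{n/11})$. Steiner gave an explicit construction with fewer than $n^6$ graphs and proved the following bound, which to our knowledge has not been improved since.

\begin{theorem}[cf.~\cite{steiner}, Theorem~1]\label{thm:log}
As $n\to\infty$, we have $\sigma(n)\le (3+o(1))\log_2(n)$.
\end{theorem}

The proof in~\cite{steiner} first shows that a random stacked triangulation is exponentially unlikely to embed on a given point set. It then reduces arbitrary point sets to simple labelled order types and takes a union bound over these. The last step needs Alon's estimate $n^{(4+o(1))n}$ for their number~\cite{alon}, which rests on real algebraic geometry. We replace this argument by an elementary count, and in doing so remove the dependence on $n$.

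\begin{theorem}\label{thm:main}
Let $N:=6\cdot 32^3\cdot 31!$. For every $n\ge 1832$, one can explicitly construct a conflict collection of at most $N+1$ planar graphs on $n$ vertices. In particular, $\sigma(n)=O(1)$.
\end{theorem}

Theorem~\ref{thm:log} follows at once, because $N+1\le 3\log_2(n)$ for all large $n$. The constant $N\approx 1.6\cdot 10^{39}$ is chosen to keep the proof short. It does not compete with the numerical bounds of~\cite{steiner} for moderate $n$, and we do not resolve Problem~\ref{problem:two}.

The idea is to glue \emph{the same} small gadget into every face of a large triangulation. However the resulting graph is drawn, one copy of the gadget ends up in the unbounded face of the triangulation. This copy is attached to a triangle that contains all but a few of the points. A point set spans only boundedly many such triangles, whatever its size, and so it offers the gadget only boundedly many positions. We will see that there are more gadgets than positions.

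Several ingredients come from earlier work. Our gadgets are labelled stacked triangulations, and Lemma~\ref{lemma:gadgets} is a rooted form of two lemmas of Cardinal et al.~\cite{cardinal}. These follow a counting scheme of Kurowski~\cite{kurowski} and are also used in~\cite{scheuch,steiner}. Small graphs are planted in the faces of a skeleton in~\cite{cardinal,expo}, and in~\cite{expo} they come in two sizes so as to reach every large $n$. Both papers choose the planted graphs independently from face to face, group the embeddings by the location of the outer face, and find the conflict in the remaining faces. What is new here is to repeat one gadget throughout and to look only at its outermost copy.

\medskip
\paragraph{\textbf{Overview.}} Section~\ref{sect:prelim} contains two short counting lemmas, one for triangles and one for gadgets. In Section~\ref{sect:mainproof} we construct the graphs and prove Theorem~\ref{thm:main}.

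\section{Large triangles and stacked triangulations}\label{sect:prelim}

We begin with the geometric fact that makes our bound independent of $n$. A \emph{triangle of} a finite set $P\subseteq\mathbb{R}^2$ is the convex hull of three non-collinear points of $P$, and it \emph{misses} the points of $P$ that it does not contain. A bound of order $k^3$ in the next lemma also follows from the sampling method of Clarkson and Shor~\cite{clarkson}, but we can argue directly.

\begin{lemma}\label{lemma:triangles}
Let $P\subseteq\mathbb{R}^2$ be finite and let $k$ be a positive integer. Then at most $k^3$ triangles of $P$ miss fewer than $k$ points.
\end{lemma}

\begin{proof}
Rotate the plane so that the points of $P$ have distinct $x$-coordinates. Let $\Delta$ be a triangle of $P$ that misses fewer than $k$ points, with leftmost corner $a$, rightmost corner $b$ and third corner $c$. Since $\Delta$ misses every point to the left of $a$, the corner $a$ is one of the $k$ leftmost points of $P$. Likewise, $b$ is one of the $k$ rightmost points.

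Given $a$ and $b$, list $P$ by decreasing distance from the line $ab$, breaking ties by $x$-coordinate. Every point of $\Delta$ other than $c$ is strictly closer to this line than $c$ is. Hence $\Delta$ misses all points listed before $c$, and $c$ is among the first $k$ points of the list. This leaves at most $k^3$ choices for $(a,b,c)$.
\end{proof}

We now turn to the gadgets. A \emph{triangulation} is a maximal planar graph with at least three vertices. Recall that every crossing-free drawing of a triangulation on $s$ vertices has $2s-4$ faces, that each face is bounded by a $3$-cycle, and that these cycles are distinct if $s\ge4$. To \emph{stack} a new vertex into a face means to place it there and join it to the three vertices of that face. The result is again a triangulation.

\begin{definition}[cf.~\cite{cardinal,kurowski}]
A \emph{gadget} is a graph on the vertex set $\{v_1,\ldots,v_{33}\}$ that arises from a plane $3$-cycle $v_1v_2v_3$ by stacking $v_4,\ldots,v_{33}$, in this order, each into a bounded face of the graph built so far.
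\end{definition}

Gadgets are labelled abstract graphs, so two of them are equal only if they have the same edge set. In an embedding of a gadget, the cycle $v_1v_2v_3$ need not bound the unbounded face.

\begin{lemma}[cf.~\cite{cardinal}]\label{lemma:gadgets}
\leavevmode
\begin{itemize}
\item[(i)] There are exactly $1\cdot3\cdot5\cdots59$ gadgets.
\item[(ii)] No map $\pi:\{v_1,\ldots,v_{33}\}\to\mathbb{R}^2$ is a straight-line embedding of two different gadgets.
\end{itemize}
\end{lemma}

\begin{proof}
There is one bounded face at the start, and each of the $30$ steps increases the number of bounded faces by two. Different choices of a face give the new vertex different sets of earlier neighbours. This proves~(i).

For (ii), let $\pi$ embed the gadgets $H$ and $H'$. They agree on $v_1,v_2,v_3$. Suppose that they induce the same triangulation on $v_1,\ldots,v_{i-1}$. The point $\pi(v_i)$ lies in some face, possibly the unbounded one, of the drawing of this triangulation given by $\pi$. Among $v_1,\ldots,v_{i-1}$, only the three vertices of that face can be joined to $v_i$ without a crossing. They are therefore the three earlier neighbours of $v_i$ in both $H$ and $H'$. By induction, $H=H'$.
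\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:mainproof}

We first describe the graphs. Given $n\ge1832$, write
$$n-2=61q+r\qquad\text{with}\qquad 0\le r\le 60.$$
Then $q\ge30$, and so $r\le 2q$. Fix any triangulation $S$ on $q+2$ vertices, drawn on the sphere, and let $\mathcal{F}$ be the set of the $2q$ cycles that bound its faces.

For a gadget $H$, we define a planar graph $G_H$ in two steps. First, glue a copy of $H$ into every face of $S$, identifying $v_1,v_2,v_3$ with the three vertices of the face in any order. Second, choose $r$ faces of $S$, and in each of them stack one extra vertex into any of the smaller faces just created. The number of vertices of $G_H$ is
$$(q+2)+30\cdot 2q+r=n.$$

For $C\in\mathcal{F}$, let $X_C$ be the set of the $30$ or $31$ vertices added in the face bounded by $C$. The first of them, the copy of $v_4$, is adjacent to all three vertices of $C$. Each later one has an earlier neighbour in $X_C$, so $X_C$ induces a connected subgraph of $G_H$.

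\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be any set of $n$ points in the plane. We show that there are at most $N$ gadgets $H$ for which $G_H$ embeds on $P$.

Take such a gadget $H$, fix an embedding of $G_H$ on $P$, and consider the drawing of $S$ that it contains. Being connected, each set $X_C$ lies within a single face of this drawing. All three vertices of $C$ have a neighbour in $X_C$, so this face is bounded by $C$. Thus the $2q$ sets $X_C$ lie in different faces, and each of the $2q$ faces contains exactly one of them.

Let $X_C$ be the set in the unbounded face, and let $p_1,\ldots,p_{33}\in P$ be the positions of $v_1,\ldots,v_{33}$ in the copy of $H$ glued to $C$. The unbounded face is the exterior of the triangle $p_1p_2p_3$. As every point of $P$ is occupied by a vertex, the points missed by this triangle are exactly the positions of the vertices in $X_C$. Consequently,
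\begin{equation}\label{eq:outer}
\text{the triangle $p_1p_2p_3$ misses at most $31$ points, and $p_4,\ldots,p_{33}$ are among them.}
\end{equation}

Let us count the sequences $(p_1,\ldots,p_{33})$ of distinct points of $P$ that satisfy~\eqref{eq:outer}. By Lemma~\ref{lemma:triangles} there are at most $32^3$ choices for the triangle. Its corners can be ordered in $6$ ways, and there are at most $31!$ ways to list $30$ of the points that it misses. Hence there are at most $6\cdot32^3\cdot31!=N$ such sequences. Since $v_i\mapsto p_i$ is a straight-line embedding of $H$, Lemma~\ref{lemma:gadgets}(ii) shows that different gadgets give different sequences. So indeed $G_H$ embeds on $P$ for at most $N$ gadgets $H$.

On the other hand, $6\cdot30\cdot31=5580<2^{14}$, and therefore
$$N=5580\cdot2^{15}\cdot29!<2^{29}\cdot29!=2\cdot4\cdots58<3\cdot5\cdots59.$$
By Lemma~\ref{lemma:gadgets}(i), there are more than $N$ gadgets. Take any $N+1$ of them. No set of $n$ points accommodates all of the corresponding graphs $G_H$, so these graphs form the required conflict collection.
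\end{proof}

\end{document}
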